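\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\permutation}{\textsc{Permutation}\xspace}
\newcommand{\coversort}{\textsc{CoverAndSort}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\permutation and a Maximal Inequality:\\ A Short Proof for Online Matching on the Line with Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
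In online matching on the line with recourse, $k$ servers are placed in advance, clients appear one at a time, and an algorithm must keep all clients matched cheaply while seldom moving any of them. Gupta, Krishnaswamy and Sandeep proved that a deterministic algorithm can be $3$-competitive with $O(\log k)$-amortized recourse. Their proof analyzes two algorithms, one for cost and one for recourse.

We give a short, self-contained proof with a single algorithm. Its main step is a maximal inequality: the pointwise maximum of the optimal flows seen so far has integral at most the current optimal cost. This follows by replacing two flows with their maximum and minimum. The proof allows coinciding points, and it bounds the recourse of the first $t$ arrivals by $2t\log_2(2t)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Online metric matching asks us to assign arriving clients to distinct servers at small total distance. If assignments are final, the best deterministic competitive ratio for $k$ servers in general metrics is $2k-1$, attained by the \permutation algorithm~\cite{KP93,KMV94}. On the line, $O(\log k)$ is achievable~\cite{Rag18}, but even randomized algorithms lose a factor of $\Omega(\sqrt{\log k})$~\cite{PS21}. A constant ratio therefore requires revising some assignments.

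\begin{problem}[Online matching on the line with recourse]
A multiset $S\subset\mathbb R$ of $k$ servers is given, and clients $c_1,\dots,c_k\in\mathbb R$ arrive in order. On seeing $c_t$, the algorithm outputs a matching $\M_t$ of $C_t=\{c_1,\dots,c_t\}$ to distinct servers, of cost $\sum_{(c,s)\in\M_t}|c-s|$. The \emph{recourse} of step $t$ is the number of clients of $C_{t-1}$ whose server changes.
\end{problem}

\begin{definition}
Let $\OPT_t$ be the least cost of matching $C_t$ into $S$. An algorithm is \emph{$\alpha$-competitive with $\beta$-amortized recourse} if, for every $t$, we have $\cost(\M_t)\le\alpha\,\OPT_t$ and the first $t$ steps have total recourse at most $\beta t$.
\end{definition}

Gupta, Krishnaswamy and Sandeep~\cite{GKS} study recourse in several settings. We reprove their central result, which concerns the line (Theorem~1.5 there; numbering and comparisons refer to the arXiv version).

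\begin{theorem}\label{thm:line}
On the line there is a deterministic $3$-competitive algorithm with $O(\log k)$-amortized recourse. Specifically, the total recourse of its first $t$ steps is at most $2t\log_2(2t)$, for every $t$.
\end{theorem}

We follow the algorithmic plan of~\cite{GKS}. View a matched pair as an arc from the client to the server. Each new client is paired with the server that \permutation selects. A new arc pointing right is accepted, and a new arc pointing left is canceled against the right-pointing arcs that it overlaps.

The difficulty is to bound the cost. For this, \cite{GKS} passes to a second algorithm of equal cost and labels pieces of its arcs as redundant or non-redundant. It then proves that no free server lies inside an arc, that arcs shrink in a controlled way, that the labels obey a two-part invariant, and that non-redundant length dominates on suffixes of arcs.

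Our proof uses none of these steps. Let $d_t(x)$ be the net number of arcs that pass leftward over $x$ in the optimal matching at time $t$. Canceling ensures that at most $\max_{\tau\le t}d_\tau(x)$ of the algorithm's arcs pass leftward over $x$. The ratio $3$ is then immediate from
\[
\int_{\mathbb R}\max_{0\le\tau\le t}d_\tau(x)\,dx\;\le\;\OPT_t .
\]
This inequality makes no reference to the online matching, and one uncrossing step, repeated, proves it. The recourse analysis also shortens. We cancel against an arbitrary minimal cover, and minimality alone replaces the sweep procedure of~\cite{GKS} and its three lemmas.

\subsection{Related Work}

The closest work is~\cite{GKS}. From it we take the one-sided canceling rule, the use of discrepancy, the idea of canceling against a small covering family of arcs, and the halving argument that counts re-matches. For \permutation's sequence of optima and distinct locations, the inequality above can be extracted from Lemma~5.6 and Corollary~5.8 there, though it is not stated. Our contribution is to isolate it and prove it directly. Exchanging two solutions for their maximum and minimum is a standard device in optimization over lattices; see Topkis~\cite{Top78}. Lemma~\ref{lem:nested} is due to~\cite{KP93,KMV94}, and we include its proof.

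Independently of~\cite{GKS}, Megow and N\"olke~\cite{MN20} obtained a constant ratio with $O(\log k)$-amortized recourse. Harada~\cite{Har26} recently obtained ratio $3+\varepsilon$ with amortized recourse $O(\varepsilon^{-3}\sqrt{\log k})$. Both proofs build on the analysis of Raghvendra's robust matching algorithm~\cite{Rag18}. Harada also reports a result, cited there as [DRS26], with ratio $1+\varepsilon$ and amortized recourse $O(\varepsilon^{-4}\log k)$. We know that work only through his account and have not compared proofs with it. Our aim is a simpler proof, and we do not improve on these trade-offs.

\subsection{Outline}
Section~\ref{sec:prelims} expresses cost as an integral, and Section~\ref{sec:permutation} recalls how \permutation chooses servers. Section~\ref{sec:line} gives the algorithm and proves Theorem~\ref{thm:line}. No outside result is used.

\section{Preliminaries}\label{sec:prelims}

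We use the same letter for a client or server and for its location; locations may coincide. For a function $g$ on the line, let $\norm g=\int_{\mathbb R}|g(x)|\,dx$. Maxima and minima of functions are pointwise.

An arc $(c,s)$ \emph{crosses $x$ forward} if $c\le x<s$, and \emph{crosses $x$ backward} if $s\le x<c$. For a matching $\M$, let $f_\M(x)$ and $b_\M(x)$ count its arcs that cross $x$ forward and backward, respectively. Then $\cost(\M)=\int(f_\M+b_\M)$. The \emph{discrepancy} of $\M$ is
\[
\disc_\M(x):=b_\M(x)-f_\M(x)=\#\{\text{servers of $\M$ in }(-\infty,x]\}-\#\{\text{clients of $\M$ in }(-\infty,x]\}.
\]
It depends only on the clients and servers that $\M$ uses. A matching is \emph{sorted} if it pairs its $i$th client from the left with its $i$th server from the left, for all $i$.

\begin{observation}\label{obs:sorted}
Every matching satisfies $\cost(\M)\ge\norm{\disc_\M}$. A sorted matching crosses no point in both directions, and so satisfies $\cost(\M)=\norm{\disc_\M}$.
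\end{observation}
\begin{proof}
We have $f_\M+b_\M\ge|b_\M-f_\M|$, with equality at points not crossed in both directions. If $(c,s)$ crosses $x$ forward and $(c',s')$ crosses it backward, then $c<c'$ and $s'<s$, so $\M$ is not sorted.
\end{proof}

\section{The \permutation Algorithm}\label{sec:permutation}

\permutation keeps an optimal matching $\M^*_t$ of $C_t$ in the background, starting from $\M^*_0=\emptyset$, and never gives up a server that it has used.

\begin{lemma}[\cite{KP93,KMV94}]\label{lem:nested}
Given an optimal matching $\M^*_{t-1}$ of $C_{t-1}$ and the client $c_t$, one can compute an optimal matching $\M^*_t$ of $C_t$ that uses the servers of $\M^*_{t-1}$ and one further server $s_t$.
\end{lemma}
\begin{proof}
Take any optimal matching $\mathcal N$ of $C_t$. In the multigraph formed by $\M^*_{t-1}$ and $\mathcal N$, the client $c_t$ has degree one, the other clients have degree two, and servers have degree at most two. So the component of $c_t$ is an alternating path $P$ that ends at a server $s_t$ unused by $\M^*_{t-1}$. Now $\M^*_t:=\M^*_{t-1}\triangle P$ matches $C_t$ to the required servers, and $\mathcal N\triangle P$ matches $C_{t-1}$. Their costs sum to $\OPT_{t-1}+\OPT_t$. The second costs at least $\OPT_{t-1}$, so the first is optimal.
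\end{proof}

Write $d_t$ for the discrepancy of $\M^*_t$. Thus $d_0=0$, and $\norm{d_t}\le\OPT_t$ by Observation~\ref{obs:sorted}.

\section{Online Matching on the Line Metric}\label{sec:line}

Algorithm~\ref{alg:main} starts from $\M_0=\emptyset$. In each step it selects a few forward arcs and sorts them together with the new arc $(c_t,s_t)$; see Figure~\ref{fig:step}.

\begin{algorithm}[ht]
\caption{\coversort, on the arrival of $c_t$}\label{alg:main}
\begin{algorithmic}[1]
\State obtain $s_t$ from Lemma~\ref{lem:nested}
\State let $X$ be the set of points $x$ with $s_t\le x<c_t$ that $\M_{t-1}$ crosses forward
\State choose an inclusion-minimal $Q\subseteq\M_{t-1}$ that crosses every point of $X$ forward
\State let $R$ be the sorted matching on the clients and servers of $Q\cup\{(c_t,s_t)\}$
\State output $\M_t=(\M_{t-1}\setminus Q)\cup R$
\end{algorithmic}
\end{algorithm}

One can find $Q$ by discarding unnecessary arcs in any fixed order. By minimality, $Q$ contains only forward arcs. If $c_t\le s_t$, then $X$ and $Q$ are empty and the new arc is simply added.

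Write $f_t$ and $b_t$ for $f_{\M_t}$ and $b_{\M_t}$. The matchings $\M_t$ and $\M^*_t$ use the same clients and servers, so
\begin{equation}\label{eq:net}
b_t-f_t=d_t .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,>=stealth]
\foreach \y in {0,-1.6}{
  \draw[gray] (-0.5,\y)--(10.5,\y);
  \foreach \x/\n in {1/a_1,3/a_2,7/a_3,10/{a_4=c_t}}
    \node[circle,fill,inner sep=1.3pt,label=below:{$\n$}] at (\x,\y) {};
  \foreach \x/\n in {0/{z_0=s_t},4/z_1,6/z_2,9/z_3}
    \node[draw,fill=white,inner sep=1.8pt,label=below:{$\n$}] at (\x,\y) {};
}
\foreach \x/\n in {2/x_1,5/x_2,8/x_3}{
  \draw[dotted] (\x,0)--(\x,-1.75);
  \node[below] at (\x,-1.7) {$\n$};
}
\draw[->,blue] (1,0.08) to[bend left=30] (4,0.08);
\draw[->,blue] (3,0.08) to[bend left=30] (6,0.08);
\draw[->,blue] (7,0.08) to[bend left=30] (9,0.08);
\draw[->,red] (10,0.08) to[bend right=25] (0,0.08);
\draw[->,red] (1,-1.52) to[bend right=50] (0,-1.52);
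\draw[->,blue] (3,-1.52) to[bend left=50] (4,-1.52);
\draw[->,red] (7,-1.52) to[bend right=50] (6,-1.52);
\draw[->,red] (10,-1.52) to[bend right=50] (9,-1.52);
\end{tikzpicture}
\caption{The arcs $Q\cup\{(c_t,s_t)\}$ (top) and their replacement $R$ (bottom), in the notation of Lemma~\ref{lem:split}.}
\label{fig:step}
\end{figure}

\subsection{Bounding the Cost}

\begin{lemma}\label{lem:record}
For every $t$, we have $b_t\le\max(d_0,\dots,d_t)$.
\end{lemma}
\begin{proof}
Since $b_0=0$, it suffices to show that $b_t(x)>b_{t-1}(x)$ implies $b_t(x)=d_t(x)$. If $b_t(x)>b_{t-1}(x)$, then $R$ crosses $x$ backward. Being sorted, it does not cross $x$ forward, so $\disc_R(x)>0$. The matching $Q\cup\{(c_t,s_t)\}$ has the same discrepancy as $R$, and only its new arc can point backward. Hence $s_t\le x<c_t$ and no arc of $Q$ crosses $x$. By the choice of $Q$, we get $f_{t-1}(x)=0$. Thus $f_t(x)=0$, and~\eqref{eq:net} gives $b_t(x)=d_t(x)$.
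\end{proof}

\begin{lemma}[Maximal inequality]\label{lem:max}
For every $t$, we have $\norm{\max(d_0,\dots,d_t)}\le\OPT_t$.
\end{lemma}
\begin{proof}
Let $e_\tau(x)$ be the number of servers of $S$ located at $x$ minus the number of clients of $C_\tau$ located at $x$. Consider integer-valued, right-continuous step functions $g$ with finitely many jumps and bounded support. Call $g$ \emph{$\tau$-feasible} if
\begin{equation}\label{eq:feasible}
g(x)\le g(x^-)+e_\tau(x)\qquad\text{for all }x,
\end{equation}
where $g(x^-)$ is the limit from the left. The function $d_\tau$ is $\tau$-feasible. Since $e_{\tau+1}\le e_\tau$, every $(\tau+1)$-feasible function is $\tau$-feasible. If two functions satisfy~\eqref{eq:feasible}, then so do their maximum and their minimum.

\emph{Every $\tau$-feasible $g$ has $\norm g\ge\OPT_\tau$.} To see this, add $g(x^-)+e_\tau(x)-g(x)\ge0$ dummy clients at each point $x$. The jump of $g$ at $x$ now equals the number of servers at $x$ minus the number of real and dummy clients there. The jumps sum to zero, so there are $k$ clients in all. Their sorted matching to $S$ has discrepancy $g$, and hence cost $\norm g$. Deleting the dummies leaves a matching of $C_\tau$ of cost at most $\norm g$.

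Now put $u_\tau=\max(d_\tau,\dots,d_t)$, which is $\tau$-feasible. For $\tau<t$ we have $u_\tau=\max(d_\tau,u_{\tau+1})$. Integrating the identity $|\max(p,q)|+|\min(p,q)|=|p|+|q|$ gives
\[
\norm{u_\tau}+\norm{\min(d_\tau,u_{\tau+1})}=\norm{d_\tau}+\norm{u_{\tau+1}}.
\]
The minimum is $\tau$-feasible, so its norm is at least $\OPT_\tau\ge\norm{d_\tau}$. Therefore $\norm{u_\tau}\le\norm{u_{\tau+1}}$, and
\[
\norm{u_0}\le\norm{u_1}\le\dots\le\norm{u_t}=\norm{d_t}\le\OPT_t.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cost}
For every $t$, \coversort satisfies $\cost(\M_t)\le3\,\OPT_t$.
\end{theorem}
\begin{proof}
By~\eqref{eq:net} and Lemmas~\ref{lem:record} and~\ref{lem:max},
\[
\cost(\M_t)=\int(2b_t-d_t)\le2\norm{\max(d_0,\dots,d_t)}+\norm{d_t}\le3\,\OPT_t.\qedhere
\]
\end{proof}

\subsection{Bounding the Recourse}

Fix a time $T$, and let $V$ be the set of locations of $c_1,\dots,c_T,s_1,\dots,s_T$. Give an arc $(c,s)$ the \emph{weight} $|V\cap[c,s]|$ if $c\le s$, and weight $1$ otherwise. The weight of a matched client or server is that of its current arc. Up to time $T$, all weights lie between $1$ and $2T$. The weights are used only in the analysis.

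\begin{lemma}\label{lem:split}
In any step $t\le T$ and for any arc of $Q$, the new weights of its two endpoints sum to at most the weight of that arc.
\end{lemma}
\begin{proof}
By minimality, each arc of $Q$ crosses a point of $X$ that no other arc of $Q$ crosses. List these points as $x_1<\dots<x_m$, and let $(a_i,z_i)$ be the arc that crosses $x_i$, so that $a_i\le x_i<z_i$. Put $z_0=s_t$ and $a_{m+1}=c_t$. Then
\[
z_{i-1}\le x_i<a_{i+1}\qquad(1\le i\le m).
\]
Indeed, arc $i-1$ crosses $x_{i-1}$ but not $x_i$, and arc $i+1$ crosses $x_{i+1}$ but not $x_i$. The two end cases hold because $X\subseteq[s_t,c_t)$.

It follows that $a_1<\dots<a_{m+1}$ and $z_0<\dots<z_m$, so $R$ consists of the arcs $(a_{i+1},z_i)$ for $0\le i\le m$. The new arc $(a_i,z_{i-1})$ of $a_i$ has weight at most $|V\cap[a_i,x_i]|$. The new arc $(a_{i+1},z_i)$ of $z_i$ has weight at most $|V\cap(x_i,z_i]|$. These bounds also hold for backward arcs, because the two sets contain $a_i$ and $z_i$ respectively. They sum to the weight of $(a_i,z_i)$.
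\end{proof}

\begin{theorem}\label{thm:recourse}
The first $T$ steps of \coversort have total recourse at most $2T\log_2(2T)$.
\end{theorem}
\begin{proof}
Each re-matched client belongs to an arc of $Q$. By Lemma~\ref{lem:split}, no weight ever increases, and each arc of $Q$ has an endpoint whose weight drops by a factor of at least two. Charge the re-match to that endpoint. Each of the $2T$ clients and servers is charged at most $\log_2(2T)$ times.
\end{proof}

Theorems~\ref{thm:cost} and~\ref{thm:recourse} together prove Theorem~\ref{thm:line}.

\section{Conclusion and Open Questions}

The ratio $3$ comes from a property of the offline optima. The proof of Lemma~\ref{lem:max} applies to any choice of optimal matchings, whether or not their server sets are nested. The recourse bound, in turn, holds for any sequence of pairs $(c_t,s_t)$ and makes no use of optimality. A sharper count would have to exploit more structure, and might bear on the conjecture of~\cite{GKS} that a constant ratio is possible with constant amortized recourse. We also do not know whether some choice of the cover $Q$ moves each individual client only $O(\log k)$ times.

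\end{document}
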